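\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{note}[lemma]{\sl Note}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\sll}{{\mathfrak{sl}}}
\newcommand{\Fi}{{\rm Fi}}
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\Com}{{\rm Com}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\tr}{\mathop{\rm tr}}

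\begin{document}
\title{\Large The Fischer Group $\Fi_{22}$\\ and\\ a Vertex Operator Algebra of Central Charge 39}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct a vertex operator algebra of central charge $39$, with a positive-definite invariant Hermitian form and no vectors of weight one, whose Griess algebra is the $3081$-dimensional nondegenerate quotient of the Matsuo algebra of the sporadic group $\Fi_{22}$. It is generated by $3510$ Ising vectors, any two of which are of type 2B or 3C. Thus $\Fi_{22}$ is $(1/2,1/16)$-realizable in the sense of Matsuo \cite{Ma}, and it is the only sporadic 3-transposition group with this property. The algebra does not embed in the moonshine module.
\end{abstract}

\section*{Introduction}

A class of 3-transpositions is a conjugacy class of involutions in which every product of two has order at most $3$. Fischer's classification \cite{Fi} of the almost simple groups generated by such a class produced three sporadic groups, $\Fi_{22}$, $\Fi_{23}$ and $\Fi_{24}$.

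Miyamoto \cite{Mi} attached involutions to the Ising vectors of a vertex operator algebra (VOA), that is, to the vectors generating the Virasoro VOA $L(1/2,0)$. Matsuo \cite{Ma} asked which 3-transposition groups arise in this way with the simplest possible Griess algebra, namely one spanned by Ising vectors indexed by the transpositions. Such algebras are now called (quotients of) Matsuo algebras. There are two cases, since an Ising vector may act on the Griess algebra with the eigenvalue $1/2$ or $1/16$ besides $0$ and $2$. The first case, that of $(1/2,1/2)$-realizable groups, was classified in \cite{Ma}, and the VOAs themselves were determined by Jiang, Lam and Yamauchi \cite{JLY}. No sporadic group occurs there.

In the second case any two of the Ising vectors satisfy one of
\[
\hbox{2B:}\quad e\cdot f=0,\ (e|f)=0;\qquad
\hbox{3C:}\quad e\cdot f=\tfrac1{32}(e+f-e\circ f),\ (e|f)=2^{-8},
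\]
where $e\circ f$ is a third Ising vector. Positivity forces the graph of 3C pairs to have least eigenvalue at least $-64$. The existence of the corresponding VOAs was left as a problem in \cite[Sect.~5.2]{Ma}, where the only example is ${\rm S}_3$. Chen and Lam later constructed such systems of Ising vectors for $3^2{:}2$ and for the simply-laced Weyl groups inside lattice VOAs \cite{CL1},\cite{CL2}. Hall and Shpectorov \cite{HS} computed the spectra of all finite 3-transposition groups. The least eigenvalue is $-352$ for $\Fi_{23}$ and $\Fi_{24}$, and exactly $-64$ for $\Fi_{22}$.

A VOA for $\Fi_{22}$ must have central charge $39$. It therefore cannot be found in the moonshine module, from which the VOAs for the Fischer groups in \cite{LY} are derived.

\vskip2ex

We prove that this VOA exists. It has a positive-definite invariant Hermitian form, it is generated by $3510$ Ising vectors which span its Griess algebra, and its automorphism group is $\Fi_{22}$ or $\Fi_{22}{:}2$ (Theorem \ref{main}). This settles Matsuo's problem for the sporadic groups.

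\vskip2ex

The construction has three stages. We begin with the holomorphic VOA of central charge $24$ and type $A_{8,3}A_{2,1}^2$. Using the classification of such VOAs, we show that its fixed-point subalgebra under a group $3^4$ admits a central extension of $\SU_4(3)$ as a group of automorphisms. These extra automorphisms allow us to form a holomorphic orbifold of central charge $48$. It contains $22$ commuting Ising vectors governed by the shortened Golay code, and $32$ further Ising vectors attached to one hexad of the Steiner system $S(3,6,22)$.

Next we show that a second hexad also carries $32$ Ising vectors. This step plays the role of triality in the construction of the moonshine module \cite{FLM}. We carry it out in a lattice VOA and transfer the result by a mirror extension. The Mathieu group $M_{22}$ then acts, and all $77$ hexads are on the same footing.

Finally, one inner product computation and Sakuma's theorem show that the Ising vectors generate a 3-transposition group, which Fischer's theorem identifies as $\Fi_{22}$. A trace identity determines the Griess algebra.

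The positivity of the Hermitian form rests on a general theorem from the recent preprint \cite{OA}, stated in Sect.~\ref{unitarity}. The construction of the Ising vectors and the identification of the group do not use it.

\section{Ising Vectors and Orbifolds}

This section collects the known results that we need. Apart from the algebras $V$ and $\tilde V$ introduced at the end, our VOAs are obtained from lattice, affine and parafermion VOAs by tensor products, conformal extensions and fixed points of finite solvable groups. They are therefore strongly rational (see \cite{CM} for the last operation). We write $X_n$ for the weight $n$ subspace of $X$.

\subsection{Ising vectors}

An Ising vector $e$ has $(e|e)=1/4$. Its Miyamoto involution $\tau_e$ is $-1$ on the components isomorphic to $L(1/2,1/16)$ and $+1$ on the others. For a pair of type 3C we have $e\circ f=\tau_ef=\tau_fe$.

Suppose that the weight one space is zero. Then the eigenvalues of $e$ on its orthogonal complement in the Griess algebra lie in $\{0,1/16,1/2\}$. Sakuma's theorem (\cite{Sa}; see \cite{HRS} for a proof without positivity) implies that two Ising vectors either are of type 2B or satisfy $(e|f)\geq 2^{-8}$.

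Let $E$ be a finite set of Ising vectors, pairwise of type 2B or 3C and closed under $\circ$. If each is of type 3C with $k$ others, then by \cite[Sect.~3.2]{Ma}
\begin{equation}
\frac{64}{64+k}\sum_{e\in E}e\quad\hbox{is a Virasoro vector of central charge}\quad\frac{32|E|}{64+k}.
\label{charge}
\end{equation}

Let $\Lambda$ be an even lattice without roots and let $M\simeq\sqrt2E_8$ be a sublattice. With a suitable normalization of the $e^\alpha$, the vectors
\[
e_\varphi=\frac1{16}\omega_M+\frac1{32}\sum_{\alpha\in M,\ (\alpha,\alpha)=4}\varphi(\alpha)e^\alpha,\qquad \varphi\in{\rm Hom}(M,\CC^\times),
\]
are Ising vectors of $V_\Lambda$. We say that they are {\it supported on}\/ $M$. Their involutions act as $-1$ on $M$ and $+1$ on $M^\perp$. Shimakura \cite{Sh} proved that an Ising vector fixed by a lift of $-1$ is either of this form or lies in $V_{\ZZ\alpha}$ for a vector $\alpha$ of norm $4$. In the latter case its involution acts trivially on $\Lambda$.

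The minimal vectors of $A_2\otimes E_8$ lie in three sublattices $M_1,M_2,M_3\simeq\sqrt2E_8$.

\begin{lemma}\sl
Let an automorphism of $V_{A_2\otimes E_8}$ induce an isometry $1\otimes g$ with $g^2=-1$. Then it fixes exactly $16$ Ising vectors supported on each $M_k$. The vectors in one such block are mutually orthogonal with sum $\omega_{M_k}$, and vectors in different blocks are of type {\rm 3C}. The three blocks can be labelled by $\FF_2^4$ so that $x\circ y$ has the label $x+y$.
\label{blocks}
\end{lemma}
\begin{proof}
The map $1-g$ is surjective on ${\rm Hom}(M_k,\CC^\times)$ with kernel $2^4$, so there are $16$ fixed vectors. A nontrivial character in the kernel sums to $-16$ over the minimal vectors, and $(e_\varphi|e_\psi)=2^{-6}+2^{-10}\sum_\alpha\varphi\psi^{-1}(\alpha)$. This gives orthogonality, and the sum is $\omega_{M_k}$ by summing characters. All pairs supported on $M_1$ and $M_2$ are conjugate under the torus of $M_1\oplus M_2$, and they are of type 3C with third vector supported on $M_3$ \cite{CL1}. The labelling follows.
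\end{proof}

The automorphisms of this configuration of $48$ vectors that fix the first block pointwise form a group of order $32$, acting regularly on the other $32$ vectors. Its elements are the $\tau_x$ and the translations $\tau_x\tau_y$, with $x,y$ in the first block.

\subsection{Orbifolds of holomorphic VOAs}

Let $X$ be holomorphic and let $G\subset\Aut X$ be finite and solvable. We write $X(g)$ for the irreducible $g$-twisted module. We use the following facts from \cite{EMS},\cite{DNR},\cite{EG}; for the cohomological part of (O4) see \cite{Mas}.

\begin{description}
\item{(O1)}
The module category of $X^G$ is the Drinfeld double of $G$ twisted by a class in $H^3(G,\CC^\times)$, the {\it anomaly}, which is compatible with restriction and conjugation. Every irreducible $X^G$-module occurs in some $X(g)$. A cyclic group $\langle g\rangle$ of order $n$ has no anomaly if and only if the weights of $X(g)$ lie in $\frac1n\ZZ$.

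\item{(O2)}
The holomorphic extensions of $X^G$ correspond to subgroups of $G$ with a trivialization of the anomaly. Those belonging to $G$ itself are the {\it orbifolds}\/ $X/G$. If the anomaly vanishes, their isomorphism classes over $X^G$ form a torsor under $H^2(G,\CC^\times)$, and they restrict to subgroups. An automorphism of $X$ that normalizes $G$ and fixes the class induces an automorphism of $X/G$.

Orbifolds can be taken in stages. For a normal subgroup $K$, the group $G/K$ acts on $X/K$ without anomaly and $X/G=(X/K)/(G/K)$. Conversely, if a group of automorphisms of $X/K$ acts faithfully on $X^K$ and lifts to $X$, then an orbifold by it is an orbifold of $X$ by the group of all lifts.

\item{(O3)}
For an involution $a$ without anomaly, $X/a$ is unique and has a dual involution $a^*$ with $(X/a)/a^*=X$. For two such pairs,
\[
\bigl(X/a\otimes X'/a'\bigr)/(a^*a'^*)=(X\otimes X')/(aa').
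\]

\item{(O4)}
Let $G$ be an elementary abelian $2$-group. Put $\alpha(g)=0$ or $1$ according as the weights of $X(g)$ lie in $\frac12\ZZ$ or in $\frac14+\frac12\ZZ$. Then $\alpha:G\to\FF_2$ is a polynomial function of degree at most $3$, and the anomaly vanishes if and only if $\alpha=0$. If $\alpha(b)=0$, the lifts of $G$ to $X/b$ form a central extension of $G/\langle b\rangle$ by $\langle b^*\rangle$, in which a lift of $g$ has square $(b^*)^{\alpha(g)+\alpha(gb)}$.
\end{description}

We also use that an automorphism lifts to a simple current extension whenever it preserves the set of summands.

\section{A VOA with an Action of $\SU_4(3)$}

We relate $V_{E_8}^{\otimes3}$ to another holomorphic VOA of central charge $24$, and find extra automorphisms of a fixed-point subalgebra of the latter.

\subsection{The affine plane of order 3}
\label{plane}

Regard $E_8$ as a module over the Hurwitz order $\cH$. Fix a unit $\epsilon$ of order $3$ and put $\sqrt{-3}=\epsilon-\epsilon^{-1}$. A lift of $\epsilon$ to $V_{E_8}$ has fixed Lie algebra $\sll_9$ and centralizer $\SL_9/\mu_3$. The characters of $E_8$ fixed by $\epsilon$ form a subgroup $H\simeq3^4$ of this centralizer, which we identify with the symplectic space $E_8/\sqrt{-3}E_8$. It is the image of the Heisenberg group $3^{1+4}\subset\SU(9)$. It is normalized by $\Sp_4(3)$, which acts on $\CC^9$ by the Weil representation $5+4$ and on $E_8$ as the derived group of the centralizer of $\epsilon$.

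Put $T=V_{E_8}^{\otimes3}$ and let $A$ be the commutant of the diagonal $\sll_9$, which has level $3$. By Chen and Lam \cite{CL1}, $A$ has central charge $4$ and is an extension of the parafermion VOA $K(\sll_3,9)$. Its conformal vector is $8/9$ times the sum of nine Ising vectors, which are pairwise of type 3C. They are supported on the nine lattices obtained from $\{(x,-\epsilon^kx,0)\}$ by permuting coordinates.

We have $T^H=V_L$, where
\[
L=\{(x,y,z)\in E_8^3\,|\,x+y+z\in\sqrt{-3}E_8\}=\cE\otimes_{\ZZ[\epsilon]}E_8
\]
and $\cE$ is the root lattice of the reflection group $G(3,3,3)\simeq3^{1+2}{:}2$. The lattice $L$ has no roots, and $L^*$ has minimal norm $2$. The discriminant group is
\[
R=L^*/L=U\otimes H,\qquad U=\cE^*/\cE\simeq\FF_3^2,
\]
with the product of two alternating forms.

The four lines $u\subset U$ give four overlattices isomorphic to $E_8^3$, permuted transitively by $\Aut\cE$. As $L$ is the direct sum of three of the nine sublattices, each element of $\Aut\cE$ has a lift permuting the nine Ising vectors. Hence in each of the four lattice VOAs the commutant of $A$ has weight one space $\sll_9$ at level $3$. This has a basis $x_a$, $0\ne a\in u\otimes H$, where $x_a$ is a combination of the $e^\alpha$ for the roots $\alpha$ in the coset $a$.

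Let $\gamma\in\Sp_4(3)$ be a noncentral involution, with eigenspaces $\Pi$ and $\Pi'$ on $H$. The $x_a$ with $a\in u\otimes\Pi$ span a copy of $\sll_3$ at level $9$ and involve only roots fixed by $\gamma$. Those with $a\in u\otimes\Pi'$ span another copy and involve only roots negated by $\gamma$.

\subsection{Exchanging a commutant}

Let $Z$ be the holomorphic VOA of central charge $24$ with $Z_1$ of type $A_{8,3}A_{2,1}^2$. It is unique up to isomorphism \cite{LL}. Its outer automorphism group has order $2$, and the nontrivial class is outer on $\sll_9$ and interchanges the two factors $A_2$. The automorphisms trivial on $Z_1$ form the group $C\simeq3^2$ induced by the center of $\SL_3\times\SL_3$ (\cite{LL},\cite[Theorem 1.1]{BLS}).

It follows that the automorphisms of $Z$ trivial on $V_{A_2\oplus A_2}$ form the group $C\cdot\SL_9$, and that $\mu_3\subset\SL_9$ acts trivially. So $Z$ contains the extension of $L_{\sll_9}(3,0)$ by its two nontrivial simple currents of integral weight. Their highest weights are $3\varpi_3$ and $3\varpi_6$. By level-rank duality \cite{La}, $\Com_T(A)$ is a simple current extension of $L_{\sll_9}(3,0)$. Thus $Z$ is a conformal extension of $\Com_T(A)\otimes V_{A_2\oplus A_2}$.

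Let $X\supset A$ be a VOA in which every irreducible $A$-module occurs and such that $\Com_X(A)$ is strongly rational. Then $A$ is its own double commutant. Indeed, the modular invariant $(m_{ij})$ of the double commutant has all $m_{ii}\geq1$ and satisfies $\sum m_{ij}S_{i0}S_{j0}=1=\sum S_{i0}^2$, so it is the identity.

Expand the vertex operators of $X$ in a fixed basis of intertwining operators for $A$. The coefficients are intertwining operators among the multiplicity spaces ${\rm Hom}_A(M,X)$. By the mirror theorem (\cite{Lin},\cite{CKM}), they define a braid-reversing equivalence of the module category of $A$ with a full subcategory of that of $\Com_X(A)$. In particular their fusing and braiding matrices do not depend on $X$. Write
\[
Z=\bigoplus_M{\rm Hom}_A(M,T)\otimes N_M
\]
with $V_{A_2\oplus A_2}$-modules $N_M$. Replacing the multiplicity spaces and intertwining operators of $T$ by those of $X$, we obtain a VOA
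\[
X^\flat=\bigoplus_M{\rm Hom}_A(M,X)\otimes N_M\ \supset\ \Com_X(A)\otimes V_{A_2\oplus A_2}.
\]
It has the same central charge as $X$, and it is holomorphic if $X$ is.

By its definition, $\flat$ is functorial for embeddings and automorphisms that fix $A$ pointwise. It commutes with fixed points and orbifolds for such automorphisms, and with tensoring by another VOA. It preserves weights modulo $\ZZ$, and it sends $\exp(a_{(0)})$ to $\exp(a_{(0)})$ for $a\in\Com_X(A)_1$.

Every irreducible $A$-module occurs in $T$ because $T$ is holomorphic \cite{KM}. Hence it occurs in $T^G$ for any finite $G\subset\SL_9/\mu_3$ acting faithfully on $\sll_9$. Each VOA to which we apply $\flat$ contains such a $T^G$.

Now put
\[
Q=V_L^\flat=Z^H.
\]
Then $Q_1$ is of type $A_{2,1}^2$. The irreducible $Q$-modules are the $3^8$ simple currents $Q(a)$, $a\in R$, obtained in the same way from the modules $V_{L+a}$.

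\begin{note}\rm
Mirror extensions, and the construction of the conformal net of type $A_{8,3}A_{2,1}^2$ by means of them, are due to Xu \cite{Xu}.
\end{note}

\subsection{Twisted modules}

\begin{lemma}\sl
The modules $Q(a)$, $a\ne0$, and the irreducible $\gamma$-twisted $Q$-modules have weights at least $3/4$. In $Q(a)$ the vectors of weight one are annihilated by the nonnegative modes of $V_{A_2\oplus A_2}$. The weight $3/4$ subspaces of the irreducible $\gamma$-twisted modules have total dimension at most $2$.
\label{weights}
\end{lemma}
\begin{proof}
The assertions are clear for the $Q(a)$ contained in $Z$. The remaining modules occur in $Z(v)$ with $1\ne v\in H$, in $Z(\gamma)$, or in $Z(\gamma v)$ with $1\ne v\in\Pi$. The eigenvalues of these elements on $\CC^9$ are equally spaced, with multiplicities
\[
(3,3,3),\qquad(3,6),\qquad(1,2,1,2,1,2).
\]
Up to a central factor each element is $\exp(-2\pi\sqrt{-1}\,\xi)$, with $\xi$ in the fundamental alcove and $\rho=\rho_0+9\xi$. Here $\rho$ and $\rho_0$ are the Weyl vectors of $\sll_9$ and of the centralizer of $\xi$, and $|\xi|^2=2/3,\ 1/2,\ 13/18$ respectively.

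Twisting replaces $L_0$ by $L_0-\xi_{(0)}+\frac32|\xi|^2$. On the level $3$ module of highest weight $\lambda$ its least eigenvalue is
\begin{equation}
\frac{(\lambda,\lambda+2\rho)}{24}-(\lambda,\xi)+\frac32|\xi|^2
=\frac{|\lambda-3\xi|^2+2(\lambda,\rho_0)}{24}+\frac98|\xi|^2.
\label{low}
\end{equation}
So $\sll_9$ contributes at least $3/4$, $9/16$ and $13/16$ respectively. The nonzero weights for $V_{A_2\oplus A_2}$ are at least $1/3$. This proves the statements about $Z(v)$ and $Z(\gamma v)$.

For $\gamma$ we have $\xi=\varpi_3/2$ and the central factor lies in $\mu_3$. Thus $Z(\gamma)$ is $Z$ with the shifted grading, and its weights lie in $\frac34+\frac12\ZZ$. A vector of weight $3/4$ must be a vacuum for $V_{A_2\oplus A_2}$ and must attain (\ref{low}), with numerator $9/2$. The top component for $\sll_3\oplus\sll_6$ then has Casimir eigenvalue at most $9/2$, so it is trivial or three-dimensional. The latter is excluded because $\mu_3$ acts trivially. Hence $\lambda=m\varpi_3$ with $2(m-3/2)^2=9/2$, that is, $m=0$ or $3$. Each of these simple currents occurs once in the commutant of $V_{A_2\oplus A_2}$ and contributes one vector.
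\end{proof}

\subsection{Extra automorphisms}

Let $\cA$ be the group of automorphisms of $Q$ trivial on $V_{A_2\oplus A_2}$, and let $Q_8$ be the quaternion subgroup of $\SL(U)$.

\begin{prop}\sl
The group $\cA$ is finite, and the kernel of its action on $R$ is the central subgroup $C$. There is an element $\qi\in Q_8$ of order $4$ such that $\cA/C$ contains the group $\SU_4(3)$ defined by the complex structure $\qi\otimes1$ on $R$. Moreover, every element of $Q_8\otimes1$ is induced by an automorphism of $Q$.
\label{extra}
\end{prop}
\begin{proof}
For lines $u,u'\subset U$ consider the maximal isotropic subspace
\[
\ell(u,u')=(u\otimes\Pi)\oplus(u'\otimes\Pi').
\]
Let $\ell_0=\ell(u_0,u_0)$ be the one giving $Z$. Its stabilizer in $\cA$ comes from the normalizer of $H$ in $C\cdot\SL_9$, so it is $C\times\Sp_4(3)$. This proves the first assertion.

We claim that each $\ell=\ell(u,u')$ is conjugate to $\ell_0$ under $\Aut Q$. Let $Z'$ be the corresponding holomorphic extension. By Lemma \ref{weights}, $Q_1$ is an ideal of $Z'_1$. By Schellekens' list (\cite{Sc},\cite{EMS}) the complementary ideal is $A_{2,1}^{10}$, $A_{5,2}^2C_{2,1}$ or $A_{8,3}$. By Sect.~\ref{plane} it contains two commuting copies of $\sll_3$ at level $9$. In the first case this would need $18$ simple factors. In the second, every $\sll_3$ has even level. Hence $Z'\simeq Z$.

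The dual group $\hat\ell\simeq3^4$ thus becomes a subgroup of $C\cdot\SL_9$ with no fixed vector in $\sll_9$. It acts irreducibly and projectively on $\CC^9$, so after conjugation $\hat\ell\times C=H\times C$. The central involution of $\Sp_4(3)\subset\cA$ lifts to an element of $C\cdot\SL_9$ inverting $\hat\ell$. An element of this group that inverts $HC/C$ acts on $H\times C$ as $(-1,1)$. Therefore $\hat\ell=H$, which proves the claim.

The stabilizer of $\ell$ in $\cA/C$ is thus conjugate to $1\otimes\Sp_4(3)$ in ${\rm O}(R)$, and its commuting algebra is isomorphic to ${\rm End}\,U$. It contains $\SL(\Pi)\times\SL(\Pi')$, whose commuting algebra is ${\rm End}\,U\times{\rm End}\,U$. Hence the former algebra is $\{(m,tmt^{-1})\}$ for some $t\in{\rm PGL}(U)={\rm S}_4$. The same group is then the stabilizer of all four subspaces $\ell(w,tw)$.

So the $16$ pairs $(u,u')$ are partitioned into the graphs of four permutations $t$, one of which is the identity. The other three have no fixed points. They cannot all be 4-cycles, since two 4-cycles with disjoint graphs are mutually inverse. So one of them is a double transposition, the class of some $\qi\in Q_8$. We obtain two distinct copies of $\Sp_4(3)$ commuting with $\qi\otimes1$. They generate $\SU_4(3)$ because ${\rm PSp}_4(3)$ is maximal in ${\rm PSU}_4(3)$ \cite{At}.

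Finally consider the automorphisms of $Q$ that normalize $1\otimes\Sp_4(3)$. They act on $R$ as $m\otimes g$, where $g$ is a similitude with multiplier $\det m$. By the claim, their image in ${\rm S}_4$ is transitive. By the argument for $\hat\ell$, an outer automorphism of $Z$ can be chosen to normalize $H$. It has multiplier $-1$ and fixes $u_0$, so it gives a transposition. A transitive subgroup of ${\rm S}_4$ with a transposition contains the normal four-group. This is the last assertion.
\end{proof}

\section{A Holomorphic VOA of Central Charge 48}

We glue $Q$ to the lattice $A_2\otimes E_8$ and take an orbifold by a group of order $64$. The main point is to do this without breaking a symmetry ${\rm A}_6$.

\subsection{The group $\Gamma$}

We have $(V_{E_8}^{\otimes2})^H=V_{L'}$ with
\[
L'=\{(x,y)\,|\,x+y\in\sqrt{-3}E_8\}\simeq A_2\otimes E_8.
\]
As in Sect.~\ref{plane}, $V_{L'}$ contains three Ising vectors commuting with the diagonal $\sll_9$. Each isometry of $E_8$ has a unique lift to $V_{L'}$ that fixes them. On $\Sp_4(3)$ this lift is the diagonal action.

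Put $\cG_6=\Aut_\cH(E_8)\simeq2^{1+4}_-.{\rm A}_5$, a subgroup of $\Sp_4(3)$. The discriminant group of $L'$ is $E_8/3E_8$, a module over $\cH/3\cH\simeq{\rm End}\,U$. It is therefore isomorphic to $U\otimes H$, with $\cG_6$ acting on $H$ and the quaternion group of $\cH$ acting as $Q_8$. Since ${\rm GL}(U)$ can change the sign of the form, we may choose this isomorphism to be an anti-isometry with $R$. Gluing $L$ and $L'$ gives an even unimodular lattice $\Lambda$ of rank $40$, and
\[
X=V_\Lambda^\flat=\bigoplus_{a\in R}Q(a)\otimes V_{L'+a}.
\]

The element $\qi$ is now a unit of $\cH$. Its centralizer in ${\rm O}(E_8)$ is the complex reflection group $G_{31}$. Let $\cG$ be the derived group of $G_{31}$. Under $\SU(4)=\Spin(6)$ it is the preimage of the monomial group $2^5{:}{\rm A}_6$, and $\cG_6$ is the stabilizer of the sixth coordinate vector. Define $\cG_j$ similarly for $j\in h_0=\{1,\ldots,6\}$. Put
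\[
\Gamma=O_2(\cG)\simeq4\circ2^{1+4},\qquad\Gamma_j=\Gamma\cap\cG_j,\qquad\iota=-1\in\Gamma.
\]
Then $W=\Gamma/\langle\iota\rangle$ is the group of even subsets of $h_0$. The elements over a 2-subset have square $\iota$, and those over a 4-subset are involutions with eigenlattices $D_4$. The group $\Gamma$ acts trivially on $E_8/(1+\qi)E_8$. An element of order $3$ over a 3-cycle has no fixed vector in $E_8$.

As $\cG$ is perfect, it acts on $R$ through $\SU_4(3)$. By Proposition \ref{extra}, a central extension $\tilde\cG=C.\cG$ acts on $Q\otimes V_{L'}$ and preserves the glue. Its lifts to $X$ form a group $3^8.\tilde\cG$, in which the centralizer of an involution over $\iota$ is a complement. We choose this involution to come from $V_\Lambda$. Then $\tilde\cG$ acts on $X$, it contains a unique normal copy of $\Gamma$, and the action of $\cG_6$ comes from $V_\Lambda$.

Let $\tilde\cG$ act on $V_{E_8}$ through $\Spin(6)\subset\Spin(16)$, and put $\tilde X=X\otimes V_{E_8}$.

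\subsection{An invariant orbifold}

\begin{lemma}\sl
A Sylow $2$-subgroup $S$ of $\cG_6$ acts on $\tilde X$ without anomaly.
\label{anomaly}
\end{lemma}
\begin{proof}
We first treat $X'=Z\otimes V_{E_8}^{\otimes2}\otimes V_{E_8}$. We have $S=Q_8\wr2$ inside the compact group $\Sp(2)=\Spin(5)$. On $\cG_6$, the four-dimensional Weil representation is the spin representation. The five-dimensional one and the vector representation are induced from linear characters of $2^4{:}{\rm A}_4$ that differ by a character of ${\rm A}_4$, so they agree on $S$. Thus $S$ acts on $\CC^9$ through an embedding $\Sp(2)\subset\SU(9)$ of index $1+2=3$. Consequently $\Sp(2)$ acts on $X'$ by inner automorphisms, extending the action of $S$, at the level
\[
9+3+3+1=16.
\]

An element of order $8$ in a long root subgroup $\SU(2)$ has twisted weights in $\frac{16}{64}+\frac18\ZZ$, so it has no anomaly. The group $H^3(Q_{16},\CC^\times)=\ZZ/16\ZZ$ has the same kernel of restriction to $\ZZ/8\ZZ$ and to $Q_8$. Hence $Q_8\subset\SU(2)$ has no anomaly. The groups $H^n(\SL_2(3),\CC^\times)$ have no 2-torsion for $n=1,2$. So, by the Hochschild--Serre spectral sequence, the 2-part of $H^3(\SL_2(3)\wr2,\CC^\times)$ is detected on one factor $Q_8$ and on the interchanging involution. That involution is conjugate in $\Sp(2)$ to the central involution of $Q_8$. Therefore $S$ has no anomaly on $X'$.

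Now $\tilde X$ is an $S$-invariant holomorphic extension of $X'^{H\times H}$. It is thus an orbifold of $X'$ by an $S$-invariant subgroup $H_0\subset H\times H$. The anomaly of $H_0{:}S$ vanishes on both Sylow subgroups, hence vanishes. By coprimality, the invariant trivialization on $H_0$ extends to $H_0{:}S$. By (O2), $S$ then has a lift to $\tilde X$ without anomaly. It is conjugate to our lift by the Schur--Zassenhaus theorem.
\end{proof}

\begin{prop}\sl
The group $\Gamma$ acts on $\tilde X$ without anomaly, and exactly one class of orbifolds $\tilde X/\Gamma$ is invariant under $\tilde\cG$.
\label{orbifold}
\end{prop}
\begin{proof}
Put $W_j=\Gamma_j/\langle\iota\rangle$. By Lemma \ref{anomaly} and conjugation, each $W_j$ has a lift to $\tilde X/\iota$ without anomaly. By (O4), exactly one of the two lifts of a 2-subset has $\alpha=0$. So the lifts of the various $W_j$ agree on 2-subsets. The group $W$ is generated by the 2-subsets, with defining relations that involve at most four points each. Hence the lifts combine to a lift of $W$.

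On $W$ the function $\alpha$ vanishes except possibly at the element $h_0$. A polynomial of degree at most $3$ on $\FF_2^5$ takes the value $1$ an even number of times, so $\alpha=0$. By (O2), $\Gamma$ has no anomaly.

By (O2) again, the orbifolds $\tilde X/\Gamma$ form a torsor under the alternating forms $\beta$ on $W$, taken modulo the commutator form $|w\cap w'|$ of $\Gamma$. The rule
\[
f(\{a,b,c\})=\beta(\{a,b\},\{a,c\})
\]
identifies alternating forms with the $\FF_2$-valued functions on triples whose sum over the triples of each 4-set is zero. The commutator form becomes the constant function $1$. The same description applies to $\Gamma_j$ and to $\Gamma_j\cap\Gamma_k$. Modulo constants, no nonzero such function on $n$ points is invariant under ${\rm A}_n$ for $n=4,5,6$. Hence in each case there is at most one invariant class.

By Lemma \ref{anomaly}, some class for $\Gamma_6$ is $S$-invariant. As $S$ has odd index in $\cG_6$, averaging gives a $\cG_6$-invariant class. So each $\Gamma_j$ has a unique $\cG_j$-invariant class $t_j$. The classes $t_j$ and $t_k$ agree on $\Gamma_j\cap\Gamma_k$ by uniqueness.

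Fix any class for $\Gamma$. Its difference from $t_j$ is represented by a function $f_j$ on the triples avoiding $j$. On their common domain, $f_j+f_k$ is a constant $c_{jk}$. Evaluation at the triple avoiding $j,k,l$ gives $c_{jk}+c_{kl}+c_{lj}=0$. We can therefore add constants to the $f_j$ so that they glue to one function on all triples. This gives a class for $\Gamma$ that restricts to every $t_j$. It is the only such class, hence it is invariant.
\end{proof}

Let $\VV$ be this orbifold. It is holomorphic of central charge $48$.

The factor $V_{E_8}$ of $\tilde X$ contains $V_{D_8}$, the even part of $16$ free fermions, and each fermion gives an Ising vector of $\VV$. We identify the first six of these with $h_0$. We call the other ten {\it idle}; the even part of their fermions is $V_{D_5}$.

Apply Lemma \ref{blocks} to $\qi$ acting on $V_{L'}$. The resulting $48$ vectors are fixed by $\Gamma$, so they lie in $\VV$. Let $b_0$ be the first block and $E(h_0)$ the union of the other two, and put
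\[
\Omega=h_0\cup b_0.
\]
This is a set of $22$ mutually orthogonal Ising vectors. Let $\cN$ be the group of automorphisms of $\VV$ that preserve both $\Omega$ and the set of idle vectors. It contains lifts of $\tilde\cG$, and the elements $\tau_f\tau_{f'}$ with $f,f'$ in one block of $E(h_0)$. Together these induce a group $2^4{:}{\rm A}_6$ on $\Omega$. An element of order $3$ over a 3-cycle fixes exactly one point of $b_0$.

\subsection{The Golay code}

Let $r,s\in A_2$ be orthogonal vectors of norms $2$ and $6$, with $b_0$ supported on $r\otimes E_8$. Put
\[
I=r\otimes(1+\qi)^{-1}E_8\simeq E_8,\qquad J=s\otimes(1+\qi)^{-1}E_8\simeq\sqrt3E_8.
\]
The lattices $I\oplus J$ and $L'$ meet with index $16$ in each. So the same glue joins $L$ and $J$ to an even unimodular lattice $N$ of rank $32$. It has no roots, since $L$ has none and $L^*$ has minimal norm $2$.

Put $Y=V_N^\flat$, and let $\nu$ be the conformal vector of $V_J$. By Lemma \ref{weights},
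\begin{equation}
Y_1=Q_1\oplus(J\otimes\CC).
\label{Yone}
\end{equation}
Let $K\simeq2^4$ be the group of characters of $N\oplus I$ that are trivial on its intersection with $\Lambda$. It acts faithfully on both $V_N$ and $V_I$, and $X$ is an orbifold $(Y\otimes V_I)/K$. By (O2),
\[
\VV=P/\cK,\qquad P=Y\otimes V_I\otimes V_{E_8},
\]
where $\cK=K.\Gamma$ is the group of lifts of $\Gamma$.

For $x,y\in b_0$ we have $\tau_x\tau_y=\exp(2\pi\sqrt{-1}\,\lambda_{(0)})$ with $\lambda\in I$. So all the $\tau_x$ induce the same involution $\iota_2$ of $V_I$. Its fixed algebra is $V_{D_8}$, with $b_0$ as the Ising vectors of the $16$ fermions. The element $\iota$ has a unique lift of the form $\iota_1\otimes\iota_2\otimes\iota_3$. This is a central involution of $\cK$, which we again call $\iota$. Put
\[
F^0=V_N/\iota_1,\qquad F=(F^0)^\flat=Y/\iota_1,\qquad\Phi=(V_I\otimes V_{E_8})/\iota_2\iota_3\simeq V_{D_{16}^+}.
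\]
Then $F^0_1=0$ and $F_1=Q_1$. The VOA $\Phi$ is built on $32$ fermions, indexed by $\Omega$ and the idle vectors.

\begin{prop}\sl
We have $\VV=(F\otimes\Phi)/D$ for a group $D\simeq2^{10}$. It acts faithfully on $F$, and on $\Phi$ by lifts of the sign changes given by the shortened Golay code on $\Omega$. On $F$ we have $\alpha(d)=|d|/4$. The elements of $\cN$, and the antilinear automorphisms preserving the same two sets, lift to $F\otimes\Phi$.
\label{golay}
\end{prop}
\begin{proof}
By (O3), $P/\iota$ is the orbifold of $F\otimes\Phi$ by the involution which is $\iota_1^*$ on $F$ and changes the signs of the fermions in $b_0$. We denote this involution by $b_0$ as well. Its dual involution is $\tau_x\tau_y$ with $x\in b_0$ and $y$ idle, which commutes with $\cK/\langle\iota\rangle$. Hence $\VV=(F\otimes\Phi)/D$, where $D$ is the group of lifts of $\cK/\langle\iota\rangle$, of order $2^{10}$.

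Since $\cK$ is faithful on $Y$ and on $V_I$, the group $D$ is faithful on $F$ and on $V_{D_{16}}\subset\Phi$. It fixes $V_{D_5}$ and the $32$ Ising vectors. So it acts on $V_{D_{16}}$ by sign changes supported in $\Omega$, and we regard $D$ as a binary code. The weights of $\Phi(d)$ include $|d|/16$, those of $F(d)$ lie in $\frac14\ZZ$, and the sums lie in $\frac12\ZZ$. Thus $D$ is doubly even and $\alpha(d)=|d|/4$ on $F$.

The code projects onto the even subsets of $h_0$. The kernel has order $32$ and is invariant under $2^4{:}{\rm A}_6$, so it is the code of affine functions on $b_0$. By self-orthogonality the other words restrict to quadratic functions on $b_0$. These are not affine, because $\cK$ is faithful on $V_I$. Such a function has weight $4,6,8,10$ or $12$, so $D$ has minimal weight $8$. The shortened Golay code is the unique $[22,10,8]$ code \cite{DE}.

Finally, $(F\otimes\Phi)^D$ is the subalgebra of $\VV$ fixed by the products $\tau_x\tau_y$ of pairs among the $32$ Ising vectors. The VOA $F\otimes\Phi$ is its extension by the simple currents given by even products of the fermions. This description uses only the $32$ Ising vectors, so the stated automorphisms lift.
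\end{proof}

We write $\VV=\bigoplus_{d\in D}\VV^d$ with $\VV^d\subset F(d)\otimes\Phi(d)$. The code has $330$, $616$ and $77$ words of weights $8$, $12$ and $16$. Its automorphism group is $M_{22}{:}2$, and $M_{22}$ is transitive on the words of each weight. The complements of the words of weight $16$ are the {\it hexads}; two hexads meet in $0$ or $2$ points. For a word $b$ of weight $16$, the subcode $D_b$ of words contained in $b$ is the code of affine functions for an affine structure on $b$.

\section{The Ising Vectors of a Hexad}

The hexad $h_0$ carries the set $E(h_0)$ because $F/b_0=Y$ contains the lattice VOA of $\sqrt3E_8$. We now find the same lattice for a second hexad and reverse the construction.

\subsection{A second lattice}

\begin{prop}\sl
There is a word $b$ of weight $16$ with $b\cap h_0=\{1,2,3,4\}$ and with the following properties.
\begin{enumerate}[\rm(1)]
\item The VOA $F/b$ contains a lattice VOA $V_{J'}$ with $J'\simeq\sqrt3E_8$ and $J'\otimes\CC=F(b)_1$.
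\item The lifts of $D_b$ to $F/b$ form a group $\langle b^*\rangle\times K'$, where $K'\simeq2^4$ consists of automorphisms $\exp(\lambda_{(0)})$ with $\lambda\in J'\otimes\CC$.
\item The operator $\nu_{(1)}$ acts as $1/4$ on $F(b)_1$, and $F(b+b_0)_1=0$.
\end{enumerate}
Moreover, $F(d)$ has weights at least $1$ whenever $|d\cap h_0|=4$.
\label{second}
\end{prop}
\begin{proof}
Let $D'$ be the subcode of words avoiding the point $6$. It consists of the lifts of $K.\Gamma_6/\langle\iota\rangle$, so its action on $F$ comes from an action on $F^0$ that fixes $A$. We work in $F^0$ until the last step.

\vskip1ex\noindent{\it Step 1: a twisted module with $32$ vectors of weight one.}
Let $\gamma\in\Gamma_6$ lie over $\{1,2,3,4\}$. The lattice $L\oplus L'$ is a direct sum of five copies of $\sqrt2E_8$, each supporting an Ising vector fixed by $\gamma$, and it has odd index in $\Lambda$. Hence $\gamma$ acts trivially on the VOA of its fixed lattice in $\Lambda$. After multiplying by an element of $K$, we get a lift $\hat\gamma\in\cK$ with the same property for $N\oplus I$.

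The number of such lifts is a power of $2$. So we may take $\hat\gamma$ to commute with a lift $c$ of order $3$ of the cycle $(123)$. As $\cK/\langle\iota\rangle$ is abelian, an element over $\{1,5\}$ conjugates $\hat\gamma$ to $\iota\hat\gamma$.

The sublattice $N_-$ negated by $\gamma$ has rank $16$, so $V_N(\hat\gamma)$ has lowest weight $1$. Its lowest weight space is the irreducible module of a Heisenberg group over $N_-/(1-\gamma)N$. This quotient is $2^8$, since $N\otimes\ZZ_2\simeq E_8^4\otimes\ZZ_2$ as a $\gamma$-module. So the space has dimension $16$.

The involution $\iota_1$ is trivial on $N_-/(1-\gamma)N$. It therefore acts on the lowest weight space as a multiple of an element of the Heisenberg group. The class of this element is fixed by $c$, which has no fixed vectors, so $\iota_1$ acts as a scalar.

Let $w$ and $w+b_0$ be the two words over $\hat\gamma$. As twisted modules for $V_N^{\iota_1}$,
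\[
F^0(w)\oplus F^0(w+b_0)=V_N(\hat\gamma)\oplus V_N(\iota\hat\gamma).
\]
The space $V_N(\hat\gamma)_1$ lies in a single summand on the left, say $F^0(w)$. Conjugation by a word over $\{1,5\}$ shows that $V_N(\iota\hat\gamma)_1$ lies in the same one. Thus $\dim F^0(w)_1=32$. Also $\alpha(w)=0$, so $|w|=8$ or $16$.

\vskip1ex\noindent{\it Step 2: the word has weight $16$.}
The weight one space of $F^0/w$ is negated by $w^*$, so it is abelian. Its dimension is equal to the central charge. By \cite{DM}, $F^0/w=V_{N'}$ for an even unimodular lattice $N'$, which has no roots, and $w^*$ is a lift of $-1$.

The nine Ising vectors of $A$ are fixed by $w^*$, and their involutions do not commute. By Shimakura's theorem they are supported on sublattices $M_x\simeq\sqrt2E_8$ of $N'$. Their involutions generate a quotient of $3^{1+2}{:}2$. Its central element $\zeta$ of order $3$ is nontrivial on $V_L^{\Gamma_6}\subset V_{N'}$ and commutes with $w^*$. So $\zeta$ acts nontrivially on $N'$, and hence on every $M_x$.

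Let $\hat D$ be the group of lifts of $D'$ to $V_{N'}$. It preserves each $M_x$ and commutes with $\zeta$. By (O4) its squaring map is $d\mapsto|d\cap w|/2$.

Suppose $|w|=8$. Then $D'$ restricts to the full even code on $w$, so the commutator form has rank $6$. Hence $M_x\otimes\RR$ is absolutely irreducible. Then $\zeta$ is a real scalar of order $3$ on it, which is impossible. So $|w|=16$, and we write $b=w$.

Now $\hat D$ is the product of a group $2^{1+4}_-$ and a central elementary abelian group, which consists of the lifts of $D_b$. The faithful representation of $2^{1+4}_-$ is quaternionic, so $M_x\otimes\RR$ is irreducible under $\hat D$.

\vskip1ex\noindent{\it Step 3: the orthogonal complement.}
By irreducibility, $\zeta$ has no fixed vector in $M_x$. Also $M_x\cap M_y=0$ for $x\ne y$. Otherwise $\tau_x=\tau_y$ on $N'$, and $\zeta$ would be trivial there. Thus $3^{1+2}{:}2$ acts on the span of the $M_x$ by copies of its reflection representation, and
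\[
\sum_xM_x\simeq\cE\otimes_{\ZZ[\epsilon]}E_8=L.
\]
Let $J'$ be the orthogonal complement of this lattice in $N'$. It has rank $8$, and its discriminant group is $3^a$ with $a\leq8$. This group is a module for $2^{1+4}_-$ with the center acting as $-1$, so $4$ divides $a$. As $J'$ has minimal norm at least $4$ and the Hermite constant in rank $8$ is $2$, we have $3^a\geq2^8$. Hence $a=8$ and $J'\simeq\sqrt3E_8$.

A lift of a word of $D_b$ is central in $\hat D$ and has order at most $2$. So it acts as $\pm1$ on $J'$ and on each $M_x$. The signs on the $M_x$ agree by conjugation, and they agree with the sign on $J'$ because of the glue. The lifts with sign $+1$ form a group $K'$ of characters of $N'$. They fix the nine Ising vectors, so they are trivial on $\sum M_x$ and on its primitive closure, in which it has odd index. They therefore have the form $\exp(\lambda_{(0)})$ with $\lambda\in J'\otimes\CC$.

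\vskip1ex\noindent{\it Step 4: transfer to $F$.}
As $V_{J'}$ commutes with $A$, applying $\flat$ gives (2) and the inclusions $V_{J'}\subset F/b$ and $J'\otimes\CC\subset F(b)_1$.

For any lift $g\in\cK$ of $\gamma$, the module $Y(g)$ is a sum of tensor products of twisted modules for $Q$ and $V_J$. Their weights are at least $3/4$ and $1/4$ respectively. This proves the last assertion of the proposition.

Each of $Q$ and $V_J$ has $81$ irreducible twisted modules, of quantum dimension $9$, permuted transitively by fusion with $R$. The module $Y(g)$ is stable under the diagonal fusion and has quantum dimension $3^8$ over $Q\otimes V_J$. So it pairs the two sets bijectively and with multiplicity one. The weight $1/4$ space of a twisted $V_J$-module has dimension at most $2$. Lemma \ref{weights} now gives $\dim Y(g)_1\leq4$. Hence
\[
\dim F(b)_1+\dim F(b+b_0)_1=\dim Y(\hat\gamma)_1+\dim Y(\iota\hat\gamma)_1\leq8.
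\]
This proves (1) and (3).
\end{proof}

\subsection{A second hexad}

\begin{prop}\sl
The group induced by $\cN$ on $\Omega$ contains $M_{22}$.
\label{mathieu}
\end{prop}
\begin{proof}
Let $h=\Omega\setminus b$, so that $h\cap h_0=\{5,6\}$. In $2^4{:}{\rm A}_6$, the stabilizer of $h$ and of a point $p\in h\setminus h_0$ is a group $\Sigma_p\simeq{\rm S}_4$. It acts naturally on $\{1,2,3,4\}$, and its odd elements interchange $5$ and $6$. An element of order $3$ in $\Sigma_p$ fixes exactly one point of $b$, and this point lies in $\{1,2,3,4\}$. The constructions below depend only on $b$, so the elements of $\Sigma_p$ lift at each stage.

We have $\Phi/b=V_{E_8}\otimes V_{E_8}$, where the first factor is built on the fermions in $b$. Put
\[
P'=(F/b)\otimes V_{E_8}\otimes V_{E_8}.
\]
By (O3), $(F\otimes\Phi)/b=P'/\iota'$ with $\iota'=b^*\otimes\iota'_2\otimes\iota'_3$, where $\iota'_2$ and $\iota'_3$ negate the spinor parts. So $\VV$ is an orbifold of $P'$ by the group of lifts of $D/\langle b\rangle$. This group is faithful on $F/b$ and contains $K'$ as a central subgroup. Therefore
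\[
\VV=(P'/K')/\Gamma',
\]
where $\Gamma'$ has order $64$ and $\Gamma'/\langle\iota'\rangle=D/D_b$ is the group of even subsets of $h$. By (O4), the elements over a 2-subset have square $\iota'$.

We determine the action of $K'$ on the three factors. On the third it acts through a character $D_b/\langle b\rangle\to\langle\iota_3'\rangle$. This character is invariant under the elements of order $3$ in $\Sigma_p$, so it is trivial.

On the second factor, $K'$ lifts the sign changes by affine functions on $b$. It fixes no vector of ${\mathfrak{so}}_{16}$. Its nontrivial elements have trace zero on the half-spin representation, so it fixes a subspace of dimension $128/16=8$ there. This subspace is a Cartan subalgebra. Hence $K'$ is a group of characters of $E_8$, and its kernel $M$ has index $16$ and no roots. The vectors in $b$ lie in $V_M$ and their involutions negate $M$. By Shimakura's theorem and a comparison of determinants, $M\simeq\sqrt2E_8$ and $b$ is supported on $M$.

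On the first factor, $K'$ is a group of $16$ characters of $J'$ fixed by an isometry $g$ with $g^2=-1$. Its kernel is therefore $(1+g)J'\simeq\sqrt6E_8$.

The twisted modules for $K'$ are thus obtained by shifting the lattice $J'\oplus E_8$. So $P'/K'$ contains the VOA of an even lattice in which $\sqrt6E_8\oplus\sqrt2E_8$ has index $2^8$. Both summands are primitive, because $K'$ is faithful on both factors. The lattice is therefore the gluing along an anti-isometry of the 2-parts of the discriminant groups. As ${\rm O}(E_8)$ maps onto ${\rm O}^+_8(2)$, all such gluings are isomorphic. Hence
\[
V_{A_2\otimes E_8}\subset P'/K',
\]
with $M_1=M$, and $\Gamma'$ preserves this subalgebra.

Write $\gamma_{xy}\in\Gamma'$ for an element over $\{x,y\}\subset h$. Each element of $\Gamma'$ preserves or interchanges $M_2$ and $M_3$. The elements $\gamma_{p5}$ and $\gamma_{p6}$ behave alike, being conjugate under $\Sigma_p$ modulo $\iota'$. So $\gamma_{56}$ preserves both lattices. By Lemma \ref{blocks} it fixes a configuration of $48$ Ising vectors with first block $b$.

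The abelian group $\Gamma'/\langle\iota'\rangle$ acts on this configuration and fixes $b$ pointwise. So $\gamma_{p5}$ acts as some $\tau_x$, $x\in b$, or as a translation. Its action is centralized by ${\rm A}_4\subset\Sigma_p$. But ${\rm A}_4$ fixes no point of $b$, and its elements of order $3$ fix no nonzero translation. Hence $\gamma_{p5}$ acts trivially, for every $p$.

These elements and $\gamma_{56}$ generate $\Gamma'$. So all $48$ vectors lie in $\VV$. The products $\tau_f\tau_{f'}$ from the second block lie in $\cN$ and act transitively on $b$. Hence $\cN$ does not stabilize $h_0$. The result follows because $2^4{:}{\rm A}_6$ is maximal in $M_{22}$.
\end{proof}

Words of all three nonzero weights occur among those meeting $h_0$ in four points. So Propositions \ref{second} and \ref{mathieu} show that
\begin{equation}
F(d)\ \hbox{has weights at least}\ \tfrac32,\ \tfrac54,\ 1\quad\hbox{for}\quad|d|=8,\ 12,\ 16.
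\label{Fweights}
\end{equation}
The weights of $\Phi(d)$ are at least $|d|/16$. Hence $\VV^d_1=0$ for $d\ne0$, and $\VV_1=(F_1\oplus{\mathfrak{so}}_{32})^D$ is of type $A_{2,1}^2D_{5,1}$. Put
\[
\tilde V=\Com_\VV(V_{A_2\oplus A_2\oplus D_5}).
\]
This VOA has central charge $48-9=39$, and $\tilde V_1=0$. It contains $\Omega$ and $E(h_0)$.

\begin{lemma}\sl
A linear or antilinear automorphism of $\VV$ that preserves $\Omega$, $h_0$ and the set of idle vectors also preserves $E(h_0)$.
\label{intrinsic}
\end{lemma}
\begin{proof}
It lifts to $F$ and commutes with $b_0$, so it lifts to $Y$. By (\ref{Yone}) it fixes $\nu$, hence also the conformal vector $\nu+\sum_{x\in b_0}x$ of $V_{L'}$. The largest subalgebra of $\VV$ with this conformal vector is $V_{L'}^\Gamma$. Since $\Gamma$ is irreducible on $E_8\otimes\RR$, Shimakura's theorem shows that the Ising vectors of $V_{L'}^\Gamma$ are supported on $M_1$, $M_2$ or $M_3$. So they are exactly $b_0\cup E(h_0)$.
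\end{proof}

We may therefore define $E(h)=nE(h_0)$ for any hexad $h=nh_0$, $n\in\cN$. Let $\nu_h=n\nu$; it is the Heisenberg conformal vector of $F(\Omega\setminus h)_1$. The sum of the three vectors $\omega_{M_k}$ is $3/2$ times the conformal vector of $V_{A_2\otimes E_8}$. So
\begin{equation}
\sum_{f\in E(h)}f=\frac12\sum_{x\in\Omega\setminus h}x+\frac32\nu_h.
\label{sum}
\end{equation}

\section{Realization of $\Fi_{22}$}

We determine the group generated by the involutions of the Ising vectors found so far, and then the Griess algebra of the VOA that these vectors generate.

\subsection{Pairs of Ising vectors}

Put $E_0=\Omega\cup\bigcup_hE(h)\subset\tilde V$. For $x\in\Omega$, the vectors of $E_0$ orthogonal to $x$ form the set
\[
\Delta_x=(\Omega\setminus\{x\})\cup\bigcup_{h\ni x}E(h),\qquad|\Delta_x|=21+21\cdot32=693.
\]
For $x\ne y$ we have $|\Delta_x\cap\Delta_y|=20+5\cdot32=180$.

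\begin{lemma}\sl
If $|h\cap h'|=2$, then every vector of $E(h')$ is orthogonal to some vector in each block of $E(h)$. Any two vectors of $\Delta_x$ are of type {\rm 2B} or {\rm 3C}, and $\Delta_x$ is stable under $\tau_v$ for $v\in\Delta_x$.
\label{local}
\end{lemma}
\begin{proof}
We may take $h=h_0$ and $h'=\Omega\setminus b$. By Proposition \ref{second}(3), $(\nu_h|\nu_{h'})=\frac12\cdot8\cdot\frac14=1$. Twelve points lie outside $h\cup h'$, so (\ref{sum}) gives
\[
\sum_{f\in E(h),\ f'\in E(h')}(f|f')=\frac14\cdot\frac{12}4+\frac94=3.
\]
The average of these $2^{10}$ inner products is less than $2^{-8}$. By Sakuma's theorem one of the pairs is of type 2B. The involutions $\tau_x$, $x\in\Omega$, preserve both sets and generate a group transitive on $E(h')$. For $x\in h'\setminus h$, $\tau_x$ fixes $E(h')$ pointwise and interchanges the blocks of $E(h)$. This proves the first assertion.

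Let $f\in E(h)$ and $f'\in E(h')$. Choose $f_0$ in the block of $f$ and $g$ in the other block, both orthogonal to $f'$. Then $\tau_g$ fixes $f'$ and maps $f$ into $\Omega$, so $(f,f')$ is of type 2B or 3C. Moreover $\tau_ff'=\tau_f\tau_{f_0}f'$, and $\tau_f\tau_{f_0}$ is an element of $\cN$ fixing $h$ pointwise. So $\tau_ff'\in\Delta_x$ for $x\in h\cap h'$.

Two distinct hexads through $x$ meet in two points. The remaining pairs in $\Delta_x$ are covered by Lemma \ref{blocks}.
\end{proof}

\begin{lemma}\sl
Let $h_1$ and $h_2$ be disjoint hexads and let $h$ be a hexad meeting both. For $f_1\in E(h_1)$ and $f_2\in E(h_2)$, there are $g\in E(h)$ and $x\in\Omega$ with $\tau_gf_1,\tau_gf_2\in\Delta_x$.
\label{disjoint}
\end{lemma}
\begin{proof}
The sets $h_1\setminus h$ and $h_2\setminus h$ are disjoint planes in the affine space $\Omega\setminus h$. They are not parallel, since $h\cap h_1\ne h\cap h_2$. So together they span the affine space. Hence the two groups $\langle\tau_y\,|\,y\in h_k\rangle$, $k=1,2$, generate an abelian group transitive on $E(h)$, and every orbit of the first meets every orbit of the second.

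By Lemma \ref{local}, the vectors of $E(h)$ orthogonal to $f_k$ contain an orbit of the $k$-th group. So some $f\in E(h)$ is orthogonal to both $f_1$ and $f_2$. Take $x\in\Omega\setminus h$ and $g=x\circ f$. For $y\in h\cap h_k$ we have $\tau_gf_k\in\Delta_y\subset E_0$, and this vector is orthogonal to $\tau_gf=x$.
\end{proof}

\subsection{Identification of the group}

Let $G$ be generated by $\cN$ and the $\tau_v$, $v\in E_0$. Let $E$ be the $G$-orbit containing $\Omega$. It contains $E_0$ and is stable under $\tau_v$ for all $v\in E$.

\begin{prop}\sl
Any two vectors of $E$ are of type {\rm 2B} or {\rm 3C}. The $\tau_v$, $v\in E$, generate the group $\Fi_{22}$ on $E$, and $E$ corresponds bijectively to its $3510$ transpositions.
\label{fischer}
\end{prop}
\begin{proof}
Define a graph whose vertices are the $G$-conjugates of the pairs $\tilde x=(x,\Delta_x)$, $x\in\Omega$, and whose edges are the $G$-conjugates of the pairs $\{\tilde x,\tilde y\}$. It is connected, and $G$ is transitive on its directed edges.

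For $x\ne y$ in $\Omega$ let $G_{xy}$ be generated by the $\tau_v$ with $v\in\Delta_x\cap\Delta_y$. By Lemma \ref{local} it fixes $\tilde x$ and $\tilde y$, and it induces a finite 3-transposition group on $\Delta_x\cap\Delta_y$. By Sylow's theorem it is transitive on the maximal orthogonal subsets of this set. One of them is $\Omega\setminus\{x,y\}$. Hence an element of $G$ that fixes $\tilde x$ and the vector $y$ lies in $G_{xy}\cN$, and so fixes $\tilde y$.

It follows that the neighbours of $\tilde x$ correspond bijectively to $\Delta_x$. Each $v\in\Delta_x\cap\Delta_y$ is conjugate under $G_{xy}$ to a point of $\Omega$. So the neighbours of $\tilde x$ and of $\tilde y$ corresponding to $v$ coincide. Thus orthogonal vectors of $\Delta_x$ give adjacent vertices. Moreover each $v\in E_0$ determines a single vertex $\tilde v$, adjacent to all $\tilde x$ with $v\in\Delta_x$.

Any two such vertices $\tilde f_1,\tilde f_2$ have a common neighbour. This is clear unless $f_1$ and $f_2$ belong to disjoint hexads. In that case take $g$ and $x$ as in Lemma \ref{disjoint}. For $y\in h\cap h_k$ the involution $\tau_g$ fixes $\tilde y$. So it maps $\tilde f_k$ to the vertex determined by $\tau_gf_k$, which is adjacent to $\tilde x$.

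Every path of length three is conjugate to one whose middle edge is $\{\tilde x,\tilde y\}$. Its ends then have a common neighbour. So the graph has diameter two, and any two vertices have a common neighbour. We conclude that the vertices correspond bijectively to $E$, that $E$ is finite, that all its pairs are of type 2B or 3C, and that $\Delta_x$ is the set of all vectors of $E$ orthogonal to $x$.

Hence the $\tau_v$ form a class of 3-transpositions in a centerfree group acting on $E$, and $v\mapsto\tau_v$ is injective \cite[Sect.~2]{Ma}. A nontrivial normal 2-subgroup would give two orthogonal vectors with the same 3C partners. This is impossible, since some hexad contains $x$ but not $y$. A nontrivial normal 3-subgroup would give a vector $v\ne x$ orthogonal to all of $\Delta_x$. Then $v\in\Delta_y\subset E_0$ would be orthogonal to the $21$ other points of $\Omega$, which is also impossible.

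So the group occurs in Fischer's list (\cite{Fi}; see \cite{HS} for the parameters). In that list, the number of other transpositions commuting with a given one is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|}
\hline
symmetric groups&$\binom m2$\\
\hline
symplectic and unitary groups over $\FF_2$, $\FF_4$&even\\
\hline
orthogonal groups over $\FF_2$&$4^m-1$\\
\hline
orthogonal groups over $\FF_3$&$3^l(3^m\pm1)/2$\\
\hline
the two triality groups&$63,\ 351$\\
\hline
$\Fi_{22},\ \Fi_{23},\ \Fi_{24}$&$693,\ 3510,\ 31671$\\
\hline
\end{tabular}
\end{center}
The value $693$ occurs only for $\Fi_{22}$.
\end{proof}

\begin{note}\rm
The description of $\Fi_{22}$ by a base of $22$ transpositions and $32$ transpositions for each hexad goes back to Fischer; see \cite{At}. Its study as a graph with prescribed neighbourhoods is due to Buekenhout and Hubaut \cite{BH}.
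\end{note}

\subsection{Positivity}
\label{unitarity}

By \cite{OA}, every simple unitary strongly rational VOA is completely unitary. By \cite{CGGH}, the unitary structure of a completely unitary VOA extends to each simple conformal extension of CFT type.

Hence $Z$ and $Q$ are unitary. The finite group $\cA$ is closed under adjoints, so it consists of unitary operators. The group $\Gamma$ also acts unitarily on $V_{L'}\otimes V_{E_8}$, where $\Omega$ and the idle vectors are real. So $\VV$ is unitary, being an extension of $(Q\otimes V_{L'}\otimes V_{E_8})^\Gamma$.

Let $\Theta$ be the complex conjugation of $\VV$. By Lemma \ref{intrinsic}, applied to the $\cN$-conjugates of $\Theta$, it preserves every $E(h)$. For $f\in E(h)$ the Cauchy--Schwarz inequality gives $(\Theta f|f)\geq|(f|f)|=1/4$, which forces $\Theta f=f$. Thus $E_0$ consists of real vectors. So does $E$, which is obtained from $E_0$ by applying the $\tau_v$ with $v\in E_0$.

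Let $V$ be the subalgebra of $\tilde V$ generated by $E$. Apply (\ref{charge}) to $E$, where $k=2816$, and to $\Delta_x$, where $k=512$. The central charges are $39$ and $77/2$. By positivity, the conformal vector $\omega$ of $\tilde V$ satisfies
\begin{equation}
\sum_{v\in E}v=45\,\omega,\qquad\sum_{y\in\Delta_x}y=9(\omega-x).
\label{conformal}
\end{equation}
So $V$ is a full subVOA of $\tilde V$.

\subsection{The Griess algebra}

Let $B$ be the span of $E$. The graph of 3C pairs has eigenvalues $2816$, $8$ and $-64$, with multiplicities $1$, $3080$ and $429$ \cite{HS}. So $\dim B=3081$. It remains to show that $V_2=B$.

\begin{lemma}\sl
\begin{enumerate}[\rm(1)]
\item No vector of $E$ has the eigenvalue $1/2$ on $\tilde V_2$.
\item If $|d|=12$, then $\dim(\tilde V_2\cap\VV^d)\leq4$.
\item If $|d|=16$, then $V_2\cap\VV^d\subset B$.
\end{enumerate}
\label{words}
\end{lemma}
\begin{proof}
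(1) It suffices to treat $x\in\Omega$. For $d\ne0$, (\ref{Fweights}) shows that a vector of $\tilde V_2\cap\VV^d$ has its second component in the lowest weight space of $\Phi(d)$. There $x$ acts as $0$ or $1/16$. For $d=0$, the eigenvalue $1/2$ would require a nonzero word of weight at most $4$ in $D^\perp$. But $D^\perp$ has minimal weight $6$.

(2) Put $t=(\eta(\tau)/\eta(2\tau))^{24}$ and $\phi=t^{4/3}(1+64/t)^{1/2}$. Then $\phi=q^{-4/3}(1+O(q^2))$, and
\[
t(-1/\tau)=2^{12}q^{1/2}+\cdots,\qquad\phi(-1/\tau)=2^{13}q^{7/4-4/3}+\cdots.
\]
The graded trace of $d$ on $F$ is $\chi=q^{-4/3}(1+16q+\cdots)$. The function $\chi(-1/\tau)$ is the character of $F(d)$, whose weights lie in $\frac54+\frac12\ZZ_{\geq0}$. So $\chi/\phi$ is invariant under $\Gamma_0(2)$. It has no poles in the upper half plane, since $\phi$ vanishes only at the elliptic points, and there simply. Its behaviour at the two cusps gives $\chi/\phi=1+16/t$. Hence $\dim F(d)_{5/4}=32$.

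The space $\Phi(d)_{3/4}$ is a half-spin representation, also of dimension $32$. The group $D$ acts projectively on both spaces, with commutator form $|d\cap d'\cap d''|$. Restriction to $d$ embeds $D$ as a hyperplane of the even code on $d$, so this form has rank $8$. Each space is therefore a sum of two irreducible modules of dimension $16$. So the invariants in the tensor product have dimension at most $4$.

(3) We may take $d=b_0$. Then $\tilde V_2\cap\VV^d$ is the space of $\Gamma$-invariants in $(J\otimes\CC)\otimes(I\otimes\CC)$. It is spanned by the two vectors given by the forms $(u,v)$ and $(u,\qi v)$ on $E_8$. The first is proportional to the difference of the two block sums of $E(h_0)$, so it lies in $B$.

Let $\qj\in Q_8\subset\cH$ anticommute with $\qi$. It normalizes $\cG$ and acts on $\Spin(6)$ as the reflection in the sixth coordinate. Let it act on $Q$ by Proposition \ref{extra}, on $V_{L'}$ by our chosen lift, and on $V_{E_8}$ by changing the signs of the sixth fermion and of one idle fermion. This gives an automorphism of $\tilde X$, which we may choose to normalize $\tilde\cG$. By the uniqueness in Proposition \ref{orbifold}, it induces an element $\qj\in\cN$. As $\qj$ is trivial on $E_8/(1+\qi)E_8$, it fixes $\Omega$ and $E(h_0)$ pointwise.

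The subgroup $2^{10}=\langle\tau_x\,|\,x\in\Omega\rangle$ is self-centralizing in $\Fi_{22}{:}2$ \cite{At}. So $\qj$ agrees on $E$, and hence on $V$, with a product of the $\tau_x$. This product is a scalar on $\VV^d$, and the scalar is $1$ because $E(h_0)$ is fixed. Thus $\qj$ fixes $V\cap\VV^d$. It negates the second vector above, so $V_2\cap\VV^d$ is spanned by the first.
\end{proof}

\begin{prop}\sl
We have $V_2=B$. Every Ising vector of $V$ without the eigenvalue $1/2$ on $B$ belongs to $E$.
\end{prop}
\begin{proof}
Let $B'$ be the orthogonal complement of $B$ in $V_2$. By Lemma \ref{words}(1), each $x\in E$ acts on $B'$ as $p_x/16$, where $p_x=(1-\tau_x)/2$. The group $\Fi_{22}$ is transitive on pairs of orthogonal vectors. Multiply the second relation in (\ref{conformal}) by $p_x$ and take the trace on $B'$. For distinct $x,y\in\Omega$ this gives
\[
693\tr(p_xp_y)=9\cdot31\tr p_x.
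\]
Let $m_n=\dim(B'\cap\VV^d)$ for $|d|=n$. Counting the words through one point and through two points, we get
\[
\tr p_x=120m_8+336m_{12}+56m_{16},\qquad\tr(p_xp_y)=40m_8+176m_{12}+40m_{16}.
\]
Hence
\[
49m_{12}+21m_{16}=10m_8.
\]
By Lemma \ref{words}, $m_{16}=0$ and $m_{12}\leq4$. So $m_{12}=m_8=0$, and all $p_x$ vanish. By (\ref{conformal}), $\omega$ acts as zero on $B'$. Therefore $B'=0$.

Let $f\notin E$ be an Ising vector without the eigenvalue $1/2$. By \cite[Sect.~2.2]{Ma}, $(f|v)\in\{0,2^{-8}\}$ for all $v\in E$. So $f$ is real and $\sum_v16(f|v)^2\leq3510/4096<1$. On the other hand, the nonzero eigenvalues of the matrix $\bigl(4(v|w)\bigr)_{v,w\in E}$ are $45$ and $9/8$. Since $f\in B$, the same sum is at least $9/8$, a contradiction.
\end{proof}

In particular $\Aut V$ acts faithfully on $E$ and normalizes $\Fi_{22}$. We have now proved our main theorem.

\begin{theorem}\sl
There is a VOA $V$ of central charge $39$, with $V_0=\CC{\bf1}$, $V_1=0$ and a positive-definite invariant Hermitian form, which has the following properties.
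\begin{enumerate}[\rm(1)]
\item It is generated by a set $E$ of $3510$ real Ising vectors, any two of which are of type {\rm 2B} or {\rm 3C}.
\item The involutions $\tau_e$, $e\in E$, generate $\Fi_{22}$ and are its transpositions. The group $\Aut V$ is $\Fi_{22}$ or $\Fi_{22}{:}2$.
\item The Griess algebra $V_2$ is spanned by $E$. It is the nondegenerate quotient of the Matsuo algebra of $\Fi_{22}$ with parameters $(1/2,1/16)$ and has dimension $3081$.
\end{enumerate}
Thus $\Fi_{22}$ is $(1/2,1/16)$-realizable by a VOA satisfying the conditions {\rm(I)--(IV)} of {\rm\cite{Ma}}. It is the only sporadic 3-transposition group with this property.
\label{main}
\end{theorem}

\section{Consequences and further questions}

\subsection{Subgroups}

Every subgroup of $\Fi_{22}$ generated by transpositions gives a system of real Ising vectors of types 2B and 3C in $V$. Among these subgroups are $2.{\rm U}_6(2)$, $\Omega_7(3)$ and $\Omega^+_8(2){:}{\rm S}_3$. By (\ref{charge}) the VOAs generated have central charges $77/2$, $39$ and $32$. So none of them embeds in the moonshine module.

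The Griess algebra of a positive-definite VOA with $V_1=0$ satisfies the Norton inequality \cite{Mi}. Hence the real form of $V_2$ is a Majorana representation of $\Fi_{22}$ of shape (2B,3C).

\subsection{Open problems}

We have not classified all $(1/2,1/16)$-realizable groups. A natural next case is ${\rm U}_9(2)$, which also has least eigenvalue $-64$ and would have central charge $85/2$. We expect it to be realized in the orbifold $(V_\Lambda\otimes V_{E_8})/\Gamma_6$, but we do not prove this here. We have also not decided whether the outer automorphism of $\Fi_{22}$ acts on $V$.

\end{document}
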